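# Hitchin Systems – Completeness of the Symplectic Hecke Correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levin, Olshanetsky and Zotov used Hecke modifications to construct symplectic maps between Hitchin systems of different degrees, the symplectic Hecke correspondence (SHC). We prove the converse. Consider ${\rm GL}(N,\mathbb C)$ Hitchin systems with arbitrary semisimple orbits at the marked points and an irreducible generic spectral curve. Let $m$ be the greatest common divisor of $N$ and the multiplicities of the eigenvalues of the residues. The systems of degrees $d$ and $d'$ are related by a rational symplectic map preserving the Hamiltonians if and only if $d\equiv d'\pmod m$. Every such map is a composition of SHC, unless $m=2$ and the phase space has dimension ten. In that case SHC give a subgroup of index at most two, and index two occurs. We compute the group of Bäcklund transformations and its invariants. We also construct SHC for two-dimensional theories of any rank over any curve of positive genus, and show that the same congruence governs their local equivalences.

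## 1 Introduction

One integrable system can appear in forms that have little visible in common, and a classification has to say which forms should be identified. For Hitchin systems [2] a large supply of identifications was found by Levin, Olshanetsky and Zotov [1]. A gauge transformation that degenerates at a marked point, along an eigenline of the residue of the Higgs field, changes the degree of the bundle by one. It preserves the symplectic form and the Hamiltonians. This map, the SHC, takes the elliptic Calogero-Moser (CM) system to an Euler-Arnold top, the elliptic rotator. Its field version takes the two-body CM field theory to the Landau-Lifshitz (LL) equation. Compositions of SHC of total degree zero are Bäcklund transformations.

This construction gives a sufficient condition for equivalence. It does not decide what happens when the residues have no simple eigenvalue, or whether there are changes of variables that do not come from gauge transformations. We answer both questions.

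We call a rational symplectic map preserving the Hitchin Hamiltonians an *equivalence*. No gauge origin is assumed. Modification along an eigenspace changes the degree by the dimension of that eigenspace, so SHC connect degrees that are congruent modulo $m$. The main result, Theorem 5.1, says that no other degrees are connected. It also says that there are no other equivalences, apart from one numerical type in which there can be one additional coset.

It follows that the Bäcklund group is generically the product of the Jacobian of the base curve and a lattice of explicit rank (Theorem 6.1). As noted in [1], this lattice is usually small compared with the Liouville torus. Nevertheless, one nontrivial element of it, together with the Jacobian, has no rational invariants except the Hamiltonians (Theorem 6.2).

As an example, take the elliptic spin CM system whose residue has two eigenvalues, of multiplicities $r$ and $N-r$. It is equivalent to the rotator on the same orbit exactly when $\gcd(r,N)=1$.

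We also treat the two-dimensional theories. We prove that SHC is symplectic for any rank, any positive genus and any semisimple orbits (Theorem 3.1). The congruence of degrees remains necessary for local equivalence (Theorem 7.1). Thus each horizontal arrow in the following diagram exists exactly when $m$ divides $d'-d$.

$$
\begin{array}{ccc}
\boxed{\text{Hitchin system of degree } d}&\longrightarrow&\boxed{\text{Hitchin system of degree } d'}\\
\downarrow&&\downarrow\\
\boxed{\text{2d theory of degree } d}&\longrightarrow&\boxed{\text{2d theory of degree } d'}
\end{array}
$$

The closest earlier result on the converse problem is due to Woolf [6]. He considered base-point-free linear systems on smooth projective varieties whose non-integral members have codimension at least two. He proved that every rational section of the relative Picard variety is then the restriction of a line bundle, and applied this to the Hitchin fibration. We follow his strategy of computing the Picard group of the universal curve. We claim no novelty for the description of the sections when there are no marked points.

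With fixed orbits the codimension hypothesis can fail. For example, take $N=2$ on an elliptic curve, with two residues that both have eigenvalues $\pm\lambda$. The reducible spectral curves then form a surface in a three-dimensional base. Our Lemma 5.2 removes the hypothesis and isolates the only possible exception.

Automorphism groups of Higgs moduli spaces without marked points were found by Baraglia [7] in genus at least three. Those of moduli spaces of parabolic bundles were found by Alfaya and Gómez [8]. SHC for other groups is studied in [5]. The interpretation of Bäcklund and Hecke transformations as shifts on the spectral curve is standard [9, 10].

On the two-dimensional side, the $N$-body CM field theory comes from [11, 12]. Atalikov and Zotov proved its gauge equivalence with a higher rank LL model in the rational and trigonometric cases [13], and then in the elliptic case [14]; see also [15]. These equivalences concern one marked point and the minimal orbit. A general affine version of SHC was announced in [16].

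## 2 Hitchin systems in dimensions one and two

### 2.1 Orbits and Higgs bundles.

Let $\Sigma$ be a compact Riemann surface of genus $g$ with canonical bundle $K$. Let $D=w_1+\dots+w_n$, $n\ge0$, be the divisor of marked points, and let $N\geq2$.

At $w_\alpha$ fix distinct numbers $\lambda_{\alpha1},\dots,\lambda_{\alpha s_\alpha}$ and positive multiplicities $m_{\alpha i}$ such that
$$
\sum_i m_{\alpha i}=N,\qquad \sum_{\alpha,i}m_{\alpha i}\lambda_{\alpha i}=0 .
$$
Let $\Lambda_\alpha$ be a diagonal matrix with this spectrum, $P_{\alpha i}$ its spectral projectors, and $\mathcal O_\alpha$ its orbit. Put
$$
m=\gcd\big(N,\{m_{\alpha i}\}\big),\qquad
\gamma=1+\tfrac12\Big(N^2(2g-2+n)-\sum_{\alpha,i}m_{\alpha i}^2\Big).\tag{2.1}
$$
A *Higgs bundle* is a holomorphic bundle $E$ of rank $N$ with a field $\Phi:E\to E\otimes K(D)$ whose residue at $w_\alpha$ lies in $\mathcal O_\alpha$. Near a marked point, $z$ always denotes a coordinate vanishing at that point.

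### 2.2 Higgs bundles of infinite rank.

Let $k\neq0$ be a holomorphic one-form on $\Sigma$, and let $x\in S^1=\mathbb R/2\pi\mathbb Z$. A *Higgs bundle of infinite rank* is a smooth rank $N$ bundle on $\Sigma\times S^1$ with commuting operators $\bar\partial+\bar A$ and $k\partial_x+\Phi$. The second operator is defined off $D$. In local components,
$$
\bar\partial\Phi-k\partial_x\bar A+[\bar A,\Phi]=0 .\tag{2.2}
$$
Near $w_\alpha\times S^1$ we require a frame in which $\bar A=0$ and $\Phi$ has a simple pole with residue $p_\alpha(x)\in\mathcal O_\alpha$. These are the objects of [1, Section 5] with zero central charges at the marked points. A change of frame $G$ acts by
$$
\Phi\mapsto G^{-1}\Phi G+kG^{-1}\partial_xG .
$$

Let $\hat{\mathcal H}^d$ be the set of isomorphism classes of degree $d$ along $\Sigma$. The Hamiltonians are functions of the conjugacy classes of the monodromy of $k\partial_x+\Phi$ around $S^1$, taken at points of $\Sigma\setminus D$ where $k\ne0$.

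Ordinary Higgs bundles are the $x$-independent fields. Subsection 2.3 and Section 3 apply to them in every genus, on omitting $x$ and setting $k=0$.

### 2.3 Symplectic form.

Consider a smooth family of these objects over a small ball $T$. We call it *adapted* if it is realized on one smooth bundle, with a fixed frame near each $w_\alpha\times S^1$ in which
$$
\bar A=0,\qquad \Phi=\Lambda_\alpha z^{-1}+\Phi_0+O(z).\tag{2.3}
$$
The variations $\delta\Phi$ then have no poles, and we put
$$
\omega(\delta_1,\delta_2)=\oint dx\int_\Sigma{\rm tr}\big(\delta_1\Phi\,\delta_2\bar A-\delta_2\Phi\,\delta_1\bar A\big)\,dz\wedge d\bar z .\tag{2.4}
$$
This is the reduced symplectic form of [1]. Its Kirillov-Kostant terms vanish in this gauge because the residues are constant.

**Lemma 2.1.** *Every family has an adapted realization, which can be chosen so that $[\Lambda_\alpha,\Phi_0]=0$. The form (2.4) does not depend on the adapted realization.*

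*Proof.* The eigenspaces of $p_\alpha$ form complex vector bundles over $S^1\times T$, and such bundles are trivial. So a $z$-independent change of frame makes the residue equal to $\Lambda_\alpha$. A further change $G=1+zX$ replaces $\Phi_0$ by $\Phi_0+[\Lambda_\alpha,X]$, and a suitable $X$ removes the off-diagonal blocks. Finally, identify the bundles for different points of $T$ using a connection along $T$ for which these frames are parallel.

Two adapted realizations differ by a gauge transformation depending on the point of $T$. It is holomorphic near $D$, and its value at $w_\alpha$ commutes with $\Lambda_\alpha$. Apart from conjugation, it adds to $(\delta\Phi,\delta\bar A)$ a pair $(\nabla\epsilon,\bar\nabla\epsilon)$, where
$$
\nabla=k\partial_x+{\rm ad}\,\Phi,\qquad \bar\nabla=\bar\partial+{\rm ad}\,\bar A,\qquad [\Lambda_\alpha,\epsilon(w_\alpha)]=0 .
$$
Both pairs are smooth everywhere and satisfy the linearization $\bar\nabla\delta\Phi=\nabla\delta\bar A$ of (2.2). For any smooth solution of this equation, integration by parts gives
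$$
\oint\!\!\int{\rm tr}\big(\nabla\epsilon\,\delta\bar A-\delta\Phi\,\bar\nabla\epsilon\big)
=\oint\!\!\int{\rm tr}\,\epsilon\big(\bar\nabla\delta\Phi-\nabla\delta\bar A\big)=0 .
$$
Hence all the added terms in (2.4) vanish. $\Box$

## 3 Symplectic Hecke correspondence

### 3.1 Modifications along eigenspaces.

**Definition 3.1.** The *upper modification* $\Xi^+_{\alpha i}$ replaces $E$ by the bundle of sections that may have a simple pole at $w_\alpha$, with polar part in the $\lambda_{\alpha i}$-eigenspace of the residue. The *lower modification* $\Xi^-_{\alpha i}$ replaces $E$ by the bundle of sections whose value at $w_\alpha$ lies in the sum of the other eigenspaces. Off $w_\alpha$ the bundle and both operators are unchanged.

In a holomorphic frame the upper modification is the singular gauge transformation $1-P(x)+zP(x)$, where $P(x)$ is the spectral projector of $p_\alpha(x)$. So it is local in $x$. For $m_{\alpha i}=1$ it is the SHC of [1].

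At an unmarked point $w$ the residue is zero, and modification along its only eigenspace is the tensor product with $\mathcal O(\pm w)$. We therefore count tensor products with line bundles among the SHC.

### 3.2 The Hecke group.

Introduce symbols $\ell_{\alpha i}$ and put
$$
\Gamma=\Big({\rm Pic}\,\Sigma\oplus\bigoplus_{\alpha,i}\mathbb Z\ell_{\alpha i}\Big)\Big/\Big\langle\mathcal O(w_\alpha)-\sum_i\ell_{\alpha i}\Big\rangle .\tag{3.1}
$$
Give $L\in{\rm Pic}\,\Sigma$ the degree $N\deg L$, and give $\ell_{\alpha i}$ the degree $m_{\alpha i}$. The degrees of the elements of $\Gamma$ fill $m\mathbb Z$. Let $\Gamma_0$ be the subgroup of degree zero.

**Theorem 3.1.** *The maps $\Xi^\pm_{\alpha i}$ and the tensor products define an action of $\Gamma$ on Higgs bundles, and on Higgs bundles of infinite rank. An element $\sigma$ changes the degree by $\deg\sigma$. It preserves the orbits $\mathcal O_\alpha$, the form $\omega$ and all the Hamiltonians.*

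*Proof.* Take the frame $\mathbf e$ of Lemma 2.1, in which the off-diagonal blocks of $\Phi$ are $O(z)$. Let $Q$ be a sum of distinct projectors $P_{\alpha i}$. Since $Q$ does not depend on $x$, the Higgs field in the frame $\mathbf e z^{\mp Q}$ is
$$
z^{\pm Q}\,\Phi\, z^{\mp Q}=\Lambda_\alpha z^{-1}+O(1).\tag{3.2}
$$
For $Q=P_{\alpha i}$ this is a frame of the modified bundle, so the orbit is preserved. The degree changes by $\pm m_{\alpha i}$.

The new frame again diagonalizes the residue, so the next modification is given by the same rule. Hence $\Xi^+_{\alpha i}$ and $\Xi^-_{\alpha i}$ are mutually inverse, and all modifications commute. The product $\prod_i\Xi^+_{\alpha i}$ has the frame $\mathbf ez^{-1}$, which gives the relation in (3.1).

In a family, the transition matrix $z^{\mp Q}$ does not depend on the point of $T$. By (3.2) the modified family is again adapted. Off $w_\alpha$ it has the same operators as the original family, so the integrands in (2.4) coincide. A tensor product adds a fixed scalar form to $\bar A$ and does not affect (2.4) either.

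Finally, the monodromy is unchanged up to conjugation. In the one-dimensional case the characteristic polynomial of $\Phi$ is unchanged. $\Box$

## 4 Spectral curves

In Sections 4–6 the fields do not depend on $x$. The general theorems that we use are stated in the Appendix as (F1)–(F5).

### 4.1 The spectral surface.

We use the following standard surface; see [18]. In the total space of $K(D)$, blow up the points over $w_\alpha$ with residues $\lambda_{\alpha i}$. Then remove the proper transforms of the fibers over $D$. Call the result $\pi:S\to\Sigma$. Let $\bar S$ be the compactification obtained by blowing up the same points in the ruled surface.

Over $\Sigma\setminus D$ the surface $S$ is the cotangent bundle, with points $y\,dz$. The fiber over $w_\alpha$ is a disjoint union of affine lines, which we also denote by $\ell_{\alpha i}$. Near $\ell_{\alpha i}$ there are coordinates $(z,\xi)$ with
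$$
y=\lambda_{\alpha i}z^{-1}+\xi .
$$
The form $dy\wedge dz=d\xi\wedge dz$ trivializes the canonical bundle of $S$.

The generic fiber of $\pi$ is an affine line, which has trivial Picard group and only constant units. Thus ${\rm Pic}\,S$ is the group of vertical divisors modulo divisors of functions on $\Sigma$. This is (3.1), so
$$
{\rm Pic}\,S=\Gamma .\tag{4.1}
$$

### 4.2 Curves of a given type.

A *type* is a collection $u=(N';u_{\alpha i})$ of nonnegative integers with $N'\geq1$ and $\sum_iu_{\alpha i}=N'$ for each $\alpha$. Let $B_u$ be the set of compact effective divisors $C\subset S$ of degree $N'$ over $\Sigma$ with $C\cdot\ell_{\alpha i}=u_{\alpha i}$. Put
$$
\mathcal L_u=\pi^*K^{N'}\otimes\mathcal O\Big(\sum_{\alpha,i}(N'-u_{\alpha i})\ell_{\alpha i}\Big).
$$
Sections of $\mathcal L_u$ are polynomials in $y$ with meromorphic coefficients. Let $V_u$ be the space of those of degree less than $N'$.

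**Lemma 4.1.** *The curves in $B_u$ are exactly the divisors of the sections of $\mathcal L_u$ that are monic of degree $N'$. So $B_u$ is empty or is an affine space over $V_u$. For every $C\in B_u$, restriction gives an isomorphism*
$$
V_u\cong H^0(C,\mathcal L_u|_C)\cong H^0(C,K_C).
$$

*Proof.* We omit the index $\alpha$. A compact curve $C$ is finite over $\Sigma$, and off $D$ it is defined by a monic polynomial $F$. Over a small disk around a marked point it splits into disjoint parts $C_i$ meeting the lines $\ell_i$. Therefore
$$
F=\prod_iF_i(z,\,y-\lambda_i/z),\tag{4.2}
$$
where $F_i(z,\xi)$ is monic in $\xi$ of degree $u_i$, with holomorphic coefficients. Near $\ell_i$ each factor with $j\ne i$ is $z^{-u_j}$ times a unit. So $F$ is a section of $\mathcal L_u$ with divisor $C$.

Conversely, let $F$ be a monic section, and put $G(z,\eta)=z^{N'}F(z,\eta/z)$. The condition along $\ell_i$ is $G(z,\lambda_i+z\xi)=O(z^{u_i})$. It gives
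$$
\partial_\eta^jG(z,\lambda_i)=O(z^{u_i-j}),\qquad j<u_i .
$$
By Hermite interpolation, $G=\prod_i(\eta-\lambda_i)^{u_i}+O(z)$. By Hensel's lemma, $G=\prod G_i$ with $G_i$ monic and $G_i(0,\eta)=(\eta-\lambda_i)^{u_i}$. The factors with $j\neq i$ are units at $(0,\lambda_i)$, so $F_i=z^{-u_i}G_i(z,\lambda_i+z\xi)$ has holomorphic coefficients. This gives (4.2), and the divisor of $F$ is compact of type $u$.

Now take a section of $\mathcal L_u|_C$. Off $D$ it is represented by a unique polynomial of degree less than $N'$. On $C_i$ it equals $Q_i\prod_{j\ne i}F_j$, where $Q_i(z,\xi)$ has holomorphic coefficients and degree less than $u_i$. By uniqueness, near the marked point the polynomial is
$$
\sum_iQ_i(z,\,y-\lambda_i/z)\prod_{j\ne i}F_j .
$$
The $i$-th term has a pole of order at most $N'-u_i$ along $\ell_i$, and at most $N'-u_j-1$ along $\ell_j$ for $j\ne i$. So the polynomial lies in $V_u$. This proves the first isomorphism. The second is adjunction. $\Box$

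For curves of types $u=(N';u_{\alpha i})$ and $u'=(N'';u'_{\alpha i})$, the degree of $\mathcal L_u$ on the second curve gives the intersection number
$$
u\cdot u'=N'N''(2g-2)+\sum_\alpha\sum_{i\ne j}u_{\alpha i}u'_{\alpha j}.\tag{4.3}
$$
In particular $u^2$ is even. By Lemma 4.1, duality and $\chi(\mathcal O_C)=-u^2/2$,
$$
\dim B_u=h^0(\mathcal O_C)+\tfrac12u^2\qquad\text{for every }C\in B_u.\tag{4.4}
$$
The residue theorem, applied to the coefficient of $y^{N'-1}$, gives
$$
B_u\neq\emptyset\ \Longrightarrow\ \sum u_{\alpha i}\lambda_{\alpha i}=0.\tag{4.5}
$$

Call a type $u$ with $B_u\ne\emptyset$ *positive* if $u^2>0$ and $u\cdot u'\ge0$ whenever $B_{u'}\ne\emptyset$. A curve of positive type is nef and big on $\bar S$, so $h^0(\mathcal O_C)=1$ by (F1). Hence
$$
\dim B_u=1+\tfrac12u^2\tag{4.6}
$$
for positive $u$. The same formula holds whenever $B_u$ contains an integral (reduced and irreducible) curve.

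We will also use the fact that the addition map $B_u\times B_{u'}\to B_{u+u'}$ has finite fibers.

### 4.3 Phase space.

Let $v=(N;m_{\alpha i})$, and write $B,V,\mathcal L$ for $B_v,V_v,\mathcal L_v$. By (2.1) and (4.3), $v^2=2\gamma-2$.

Near $w_\alpha$ a Higgs bundle splits into $\Phi$-invariant summands $E_i$ on which $\Phi-\lambda_{\alpha i}/z$ is holomorphic. So $\det(y-\Phi)$ has the form (4.2) and defines a point $h(E,\Phi)\in B$, the spectral curve. The functions on $B$ are the Hitchin Hamiltonians. From now on we assume:

**(A)** $\gamma\geq1$, and $B$ contains an integral curve.

In positive genus this is automatic, apart from the degenerate case where $g=1$ and all orbits are scalar.

**Lemma 4.2.** *If $g\ge1$ and $\gamma\ge2$, then (A) holds.*

*Proof.* Take a stable bundle $E$ of rank $N$. The obstruction to prescribing the residues of a Higgs field lies in $H^1({\rm End}\,E\otimes K)=\mathbb C$. It is the sum of their traces, which is zero. So $B\neq\emptyset$, and $\dim B\ge\gamma$ by (4.4).

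All the numbers (4.3) are nonnegative. We claim that none equals $1$ when $B_u$ and $B_{u'}$ are nonempty. Otherwise $g=1$, and the double sum has a single nonzero term, $u_{\alpha a}u'_{\alpha b}=1$. After interchanging $u$ and $u'$ if necessary, this forces $N''=1$, and the only nonzero entries of $u-N'u'$ are $1$ at $(\alpha,a)$ and $-1$ at $(\alpha,b)$. Then (4.5) gives $\lambda_{\alpha a}=\lambda_{\alpha b}$, which is false.

Consider non-integral curves $\sum_{j=1}^te_jC_j\in B$, with distinct integral components of types $u_j$. By (4.6) they form a set of dimension at most $\sum_j(1+u_j^2/2)$. The difference between $\gamma$ and this number is
$$
1-t+\tfrac12\sum_j(e_j^2-1)u_j^2+\sum_{i<j}e_ie_j\,u_i\cdot u_j .
$$
If $t=1$ it is positive, because $e_1\geq2$ and $v^2>0$.

If $t\ge2$, join $i$ and $j$ when $u_i\cdot u_j\ge2$. This graph is connected. Indeed, a splitting $v=u+u'$ with $u\cdot u'=0$ would force $g=1$ and scalar orbits, hence $v^2=0$. So the difference is at least $1-t+2(t-1)>0$.

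There are finitely many such decompositions of $v$. Therefore the general curve in $B$ is integral. $\Box$

Under (A), formula (4.4) gives $\dim B=\gamma$ and shows that all spectral curves are connected. By Lemma 4.1 and (F2), the sections in $V$ have no common zero on an integral spectral curve. So the linear system spanned by $B$ has no base points. By Bertini's theorem the smooth curves form a dense open set $B^\circ\subset B$.

Let $\mathcal H^d$ be the moduli space of Higgs bundles of degree $d$ with smooth spectral curve. Apply the spectral correspondence [17] off $D$, and to each summand $E_i$ near $D$. It gives $E=\pi_*M$ for a line bundle $M$ on $C$, and identifies $h:\mathcal H^d\to B^\circ$ with the relative Picard variety:
$$
h^{-1}(C)={\rm Pic}^{d+d_0}(C),\qquad d_0=\gamma-1-N(g-1).\tag{4.7}
$$
Thus $\mathcal H^d$ is irreducible of dimension $2\gamma$. The form $\omega$ is holomorphic and nondegenerate on it [3, 4]. Since $v/m$ has even square, $m$ divides $\gamma-1$, and hence divides $d_0$.

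The modification $\Xi^+_{\alpha i}$ replaces $E_i$ by $z^{-1}E_i$. So, under (4.1), an element $\sigma\in\Gamma$ acts by
$$
M\mapsto M\otimes\sigma|_C .\tag{4.8}
$$

## 5 Completeness of SHC

### 5.1 The main theorem.

**Definition 5.1.** An *equivalence* is a rational map $f:\mathcal H^d\dashrightarrow\mathcal H^{d'}$ with $f^*\omega=\omega$ and $h\circ f=h$. A *Bäcklund transformation* is an equivalence with $d'=d$. The type $v$ is *exceptional* if $m=2$ and $\gamma=5$.

Equivalently, $v$ is exceptional if $v=2u$ with $u^2=2$. This is the numerical type of O'Grady's ten-dimensional moduli space [20].

Rationality is essential in the definition, since the Hamiltonian flows satisfy the other conditions. Multivalued correspondences, such as those in [9, 25], are not included.

**Theorem 5.1.** *Assume (A).*

1. *An equivalence $\mathcal H^d\dashrightarrow\mathcal H^{d'}$ exists if and only if $d\equiv d'\pmod m$.*
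2. *If $v$ is not exceptional, every equivalence is given by an element of $\Gamma$.*
3. *If $v$ is exceptional, the image of $\Gamma_0$ has index at most two in the group of Bäcklund transformations. The index is two for $g=N=2$, $n=0$.*

### 5.2 Equivalences as shifts.

Let $\mathbb K=\mathbb C(B)$, and let $C_{\mathbb K}$ be the generic spectral curve. Put
$$
{\rm MW}={\rm Pic}_{C_{\mathbb K}/\mathbb K}(\mathbb K).
$$
This is the group of rational sections, of all degrees, of the relative Picard variety.

**Lemma 5.1.** *Every equivalence has the form $M\mapsto M\otimes\sigma$, where $\sigma\in{\rm MW}$ has degree $d'-d$.*

*Proof.* Fix a general $C$ and a disk in $\Sigma$ that contains no marked points and no branch points of $C$. For $1\le j\le N$ and a smooth $(1-j,1)$-differential $\nu$ supported in the disk, put
$$
I=\frac1j\int_\Sigma\nu\,{\rm tr}\,\Phi^j .
$$
This is a function on $B$, the same for all $d$. By (2.4) its flow is $\dot\Phi=0$, $\dot{\bar A}=\nu\Phi^{j-1}$.

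On ${\rm Pic}(C)$ this is the constant vector field $[\nu y^{j-1}]\in H^1(C,\mathcal O_C)$. By the Vandermonde determinant, sums of the forms $\nu y^{j-1}$ give all $(0,1)$-forms supported over the disk. Their classes span $H^1(C,\mathcal O_C)$, because a holomorphic differential orthogonal to them vanishes on an open set.

An equivalence $f$ preserves $\omega$ and $I$, so it preserves these vector fields. Its differential along the fiber is therefore the identity. Thus $f(M)\otimes M^{-1}$ is constant along the fibers and descends to a rational section. $\Box$

### 5.3 Degenerate spectral curves in codimension one.

Let $\mathcal C\subset B\times S$ be the universal curve. The factors in (4.2) depend holomorphically on $F$, so $\mathcal C$ is finite over $B\times\Sigma$.

Let $S'\subset S$ be the open set where some section in $V$ is nonzero. Outside $S'$ all the polynomials $F\in B$ take the same value. This value is nonzero, since there are no base points. At a point $p\in S'$ the equation $F(p)=0$ defines an affine hyperplane in $B$.

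So $\mathcal C\to S'$ is a bundle of affine spaces. In particular $\mathcal C$ is smooth and irreducible, and there are maps
$$
\Gamma={\rm Pic}\,S\twoheadrightarrow{\rm Pic}\,S'\cong{\rm Pic}\,\mathcal C\twoheadrightarrow{\rm Pic}(C_{\mathbb K})\hookrightarrow{\rm MW}.\tag{5.1}
$$
It remains to study the last inclusion. It is controlled by the fibers over divisors of $B$.

Let $\Delta\subset B$ be a prime divisor, and write its preimage in $\mathcal C$ as $\sum e_YY$. Each $Y$ dominates $\Delta$, because all fibers are curves. Let $\mathbb L_Y$ be the algebraic closure of $\mathbb C(\Delta)$ in $\mathbb C(Y)$, and let $q_Y=[\mathbb L_Y:\mathbb C(\Delta)]$.

The general fiber of $Y\to\Delta$ has $q_Y$ components. Monodromy permutes them transitively, so they have a common type $v_Y$. Put
$$
r_\Delta=\gcd{}_Y(e_Yq_Y).
$$

**Lemma 5.2.** *If $v$ is not exceptional, then $r_\Delta=1$ for all $\Delta$. If $v$ is exceptional, there is at most one $\Delta$ with $r_\Delta>1$. For that divisor $r_\Delta=2$, and there is a component $Y$ with $e_Y=1$ such that $\mathbb L_Y$ contains at most one quadratic extension of $\mathbb C(\Delta)$.*

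*Proof.* Suppose $r=r_\Delta>1$. Since $v=\sum e_Yq_Yv_Y$, we have $v=ru$ for a type $u$.

Take a general curve of $\Delta$. For each $Y$, list its $q_Y$ components, each $e_Y$ times, and divide the list into $r$ equal parts. This writes the curve as a sum of $r$ curves of type $u$. So the image of $B_u^{\,r}\to B$ contains a dense subset of $\Delta$.

This map has finite fibers. Its image contains no integral curve, so it has dimension at most $\gamma-1$. Therefore
$$
r\dim B_u=\gamma-1=\tfrac12r^2u^2 .\tag{5.2}
$$

Since $u^2\ge0$, formula (4.4) gives $\dim B_u\ge1$. Then (5.2) gives $u^2>0$. The type $v$ is represented by an integral curve of nonnegative square, so it meets every curve nonnegatively. Hence $u$ is positive. Substituting (4.6) into (5.2), we obtain
$$
(r-1)\,u^2=2 .
$$
As $u^2$ is even, $r=2$ and $u^2=2$. Thus $v$ is exceptional. Moreover $\Delta$ is the closure of the image of $B_u\times B_u$, so it is unique. Its dimension is $4$.

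Write a general curve of $\Delta$ as $\sum e_jC_j$, with distinct integral components of types $u_j$. Put $p_j=\dim B_{u_j}$. The image of the map $(C_j)\mapsto\sum e_jC_j$ from $\prod B_{u_j}$ contains a dense subset of $\Delta$, so $\sum p_j\geq4$. The addition map from $\prod B_{u_j}^{\,e_j}$ has finite fibers and non-integral image, so $\sum e_jp_j\le4$. Hence $e_j=1$ whenever $p_j>0$, and $\Delta$ is the closure of the image of $\prod B_{u_j}$.

Choose a type $u_j$ with $p_j>0$, and let $q\le4$ be the number of components of this type. The variety of their orderings over the generic point of $\Delta$ is dominated by $\prod B_{u_j}$, so it is irreducible. The monodromy on these components is therefore the full symmetric group $S_q$.

They sweep out one $Y$, with $e_Y=1$ and $q_Y=q$. Since $r_\Delta=2$, we have $q=2$ or $q=4$. If $q=2$, the field $\mathbb L_Y$ is itself quadratic. If $q=4$, it has no quadratic subextension, because $S_3$ is maximal in $S_4$. $\Box$

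### 5.4 Rational sections.

**Proposition 5.1.** *The map $\Gamma\to{\rm MW}$ is surjective if $v$ is not exceptional. Otherwise its cokernel has order at most two. In all cases $\deg{\rm MW}=m\mathbb Z$.*

*Proof.* By (5.1) and (F3), the cokernel embeds into the kernel of ${\rm Br}\,\mathbb K\to{\rm Br}\,\mathbb C(\mathcal C)$. Let $\beta$ belong to this kernel, and let $\chi=\partial_\Delta\beta$ be its residue along a prime divisor $\Delta$.

By (F5), the character $e_Y\chi$ becomes trivial over $\mathbb C(Y)$. So the cyclic extension that it defines lies in $\mathbb L_Y$, and $e_Yq_Y\chi=0$. This holds for every $Y$, whence
$$
r_\Delta\,\partial_\Delta\beta=0 .
$$
Since $B$ is an affine space, $\beta$ is determined by its residues, by (F4). If $v$ is not exceptional, Lemma 5.2 gives $\beta=0$.

If $v$ is exceptional, at most one residue is nonzero. It is a quadratic character that becomes trivial over the field $\mathbb L_Y$ of Lemma 5.2. So there is at most one nonzero $\beta$, and $2\beta=0$.

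It remains to exclude a section $\sigma$ of odd degree in the exceptional case. We use a classical period-index argument; compare [21]. After adding an element of $\Gamma$, we may assume $\deg\sigma>8$. Then $h^0(\sigma)=\deg\sigma-4$ is odd. By (F3) this odd number annihilates $\beta(\sigma)$, so $\beta(\sigma)=0$. Thus $\sigma$ comes from $\Gamma$ and has even degree, a contradiction. $\Box$

Since $m$ divides $d_0$, we also obtain the following.

**Corollary 5.1.** *The Hitchin map $\mathcal H^d\to B$ has a rational section if and only if $m$ divides $d$.*

*Proof of Theorem 5.1.* Theorem 3.1 provides equivalences when $m$ divides $d'-d$. Lemma 5.1, Proposition 5.1 and (4.8) give all the other statements, except for the example.

Let $g=N=2$ and $n=0$, so that $\Gamma={\rm Pic}\,\Sigma$. Write $\Sigma$ as $s^2=f_6(t)$. After completing the square, a spectral curve is
$$
y^2=q_2(t)\,(dt/s)^2,\qquad \deg q_2\le2 .
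$$
It is a double cover of the conic $\eta^2=q_2(t)$. So it is hyperelliptic, as is well known. Its hyperelliptic class $A$ is unique, and therefore belongs to ${\rm MW}$. Pulling back a point of the $t$-line gives $A^2=\pi^*K$.

The class $A$ does not come from $\Gamma$. Indeed $h^0(A)=2$, whereas for $\deg L=1$
$$
h^0(C,\pi^*L)=h^0(L)+h^0(L\otimes K^{-1})\le1 .
$$

Choose $\kappa$ with $\kappa^2=K$. Then $A\otimes\pi^*\kappa^{-1}$ is a section of order two outside the image of $\Gamma_0$. Locally on $B$, the shift by it is the time-one flow of a fiberwise constant vector field $X$. By the proof of Lemma 5.1, $\iota_X\omega=h^*\theta$ for a one-form $\theta$ on $B$. The flow for time $a$ changes $\omega$ by $a\,h^*d\theta$. For $a=2$ it is the identity, so $d\theta=0$. Hence the shift is a Bäcklund transformation. $\Box$

## 6 Bäcklund transformations

In this section we assume (A) and $\gamma\ge2$.

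### 6.1 The group.

Call the eigenvalues *generic* if $\sum u_{\alpha i}\lambda_{\alpha i}=0$ only for types $u$ proportional to $v$. We also need the inequality
$$
\sum_\alpha\big(N-\max_im_{\alpha i}\big)\ge N(2-2g),\tag{6.1}
$$
which is automatic for $g\ge1$.

**Theorem 6.1.** *Let $v$ be non-exceptional. Suppose that $g\geq2$, or that the eigenvalues are generic and (6.1) holds. Then the group of Bäcklund transformations is*
$$
\Gamma_0\cong{\rm Jac}(\Sigma)\times\mathbb Z^\rho,\qquad\rho=\sum_\alpha(s_\alpha-1).
$$

*Proof.* Eliminating one $\ell_{\alpha i}$ for each $\alpha$ gives $\Gamma\cong{\rm Pic}\,\Sigma\oplus\mathbb Z^\rho$, and hence the stated form of $\Gamma_0$. By Theorem 5.1 it is enough to show that both surjections in (5.1) are injective.

By (4.3) and (4.5), our hypotheses imply that any two types represented by curves have positive intersection. So all such types are positive. By (4.6), the image of $B_u\times B_{u'}$ in $B$, for $v=u+u'$, has codimension $u\cdot u'-1$. We check that $u\cdot u'\geq3$.

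- If $g\ge2$, then (4.3) allows $u\cdot u'\le2$ only for $g=2$, $N'=N''=1$ and $u=u'$.
- For generic eigenvalues, $u$ and $u'$ are multiples of $v/m$. So $u\cdot u'\le2$ forces $u=u'$ and $u^2=2$.

In both cases $v$ would be exceptional. Hence the non-integral curves have codimension at least two. The preimage of each prime divisor of $B$ is then prime and principal, so ${\rm Pic}\,\mathcal C={\rm Pic}(C_{\mathbb K})$.

It remains to show that $S\setminus S'$ contains no irreducible curve $R$. Such a curve is disjoint from a spectral curve $F=0$, so it is not a component of a fiber of $\pi$. Let $\tilde R$ be its smooth complete model, of degree $N'$ over $\Sigma$. Regard $F$ as a meromorphic section of $\pi^*K^N$ on $\tilde R$, and consider a point of $\tilde R$.

- Over $\Sigma\setminus D$, the section $F$ is a unit if the point maps to $S$. Otherwise it has a pole.
- If the point maps to $\ell_{\alpha i}$ and $z$ has order $e$ there, then $F$ has a pole of order $e(N-m_{\alpha i})$.
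- If the point lies over $w_\alpha$ but does not map to $S$, every $y-\lambda_{\alpha i}/z$ has a pole there. All but at most one of these poles have order at least $e$, the order of $z$. By (4.2), the pole of $F$ has order greater than $e(N-\max_im_{\alpha i})$.

Thus $F$ has no zeros, and summing its poles gives
$$
NN'(2-2g)\ \ge\ N'\sum_\alpha\big(N-\max_im_{\alpha i}\big),
$$
with strict inequality unless $R$ is compact. By (6.1), $R$ is compact. But then its type has zero intersection with $v$, a contradiction. $\Box$

### 6.2 Invariants.

Let $J$ be the Jacobian of $C_{\mathbb K}$. Put $J_0=\pi^*{\rm Jac}(\Sigma)\subset J$, and let ${\rm Nm}:J\to{\rm Jac}(\Sigma)_{\mathbb K}$ be the norm map. The next lemma is an analogue of a result of Ciliberto and van der Geer on hyperplane sections [19].

**Lemma 6.1.** *Every $\mathbb K$-endomorphism of $J$ has a positive multiple of the form $a+\pi^*\circ\psi\circ{\rm Nm}$, where $a\in\mathbb Z$ and $\psi\in{\rm End}\,{\rm Jac}(\Sigma)$.*

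*Proof.* Over a finite extension of $\mathbb K$, an endomorphism is induced by a line bundle on the square of the curve. Taking the norm shows that a positive multiple of it is induced by an element of ${\rm Pic}(C_{\mathbb K}\times C_{\mathbb K})$.

Let $U\subset S\times S$ be the open set of pairs $(p,p')$ for which $V\to\mathcal L_p\oplus\mathcal L_{p'}$ is onto. Over $U$, the variety $\mathcal C\times_B\mathcal C$ is a bundle of affine spaces. So its Picard group there is a quotient of ${\rm Pic}(S\times S)$.

By Lemma 4.1, $V$ restricts to the complete canonical system of the spectral curve. This system fails to separate a pair only on the diagonal and, for a hyperelliptic curve, on the graph of the involution. Hence these divisors and ${\rm Pic}(S\times S)$ generate ${\rm Pic}(C_{\mathbb K}\times C_{\mathbb K})$. The two divisors induce $1$ and $-1$.

As in (4.1), ${\rm Pic}(S\times S)$ is generated by ${\rm Pic}(\Sigma\times\Sigma)$ and the divisors $\ell_{\alpha i}\times S$ and $S\times\ell_{\alpha i}$. Classes from $\Sigma\times\Sigma$ induce endomorphisms $\pi^*\psi\,{\rm Nm}$. The remaining generators induce zero. $\Box$

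**Theorem 6.2.** *Let $f$ be a Bäcklund transformation such that no positive power of $f$ is a tensor product with a line bundle on $\Sigma$. Then every rational function on $\mathcal H^d$ invariant under $f$ and ${\rm Jac}(\Sigma)$ is a rational function of the Hitchin Hamiltonians.*

*Proof.* Let $f$ be the shift by $\sigma\in J(\mathbb K)$. The stabilizer in $J$ of an invariant function is a closed $\mathbb K$-subgroup containing $J_0$ and $\sigma$. Let $J'$ be its identity component. We must show that $J'=J$.

Suppose not. By Poincaré reducibility, a nonzero endomorphism of $J$ vanishes on $J'$. By Lemma 6.1 we may take it to be $a+\pi^*\psi\,{\rm Nm}$. If $a=0$, it vanishes on $\ker{\rm Nm}$ and on $J_0$. These generate $J$, so this is impossible.

Hence $a\neq0$ and $aJ'\subset J_0$, so $J'=J_0$. A positive multiple of $\sigma$ then lies in $J_0(\mathbb K)$. But $J_0$ is a constant abelian variety, and every rational map to it from the affine space $B$ is constant. So a positive power of $f$ is a tensor product, contrary to the hypothesis. $\Box$

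### 6.3 Maps that are not symplectic.

Dropping the symplectic condition changes the criterion only by a sign.

**Proposition 6.1.** *A birational map $f:\mathcal H^d\dashrightarrow\mathcal H^{d'}$ with $h\circ f=h$ exists if and only if $d'\equiv\pm d\pmod m$.*

*Proof.* The inversion $M\mapsto M^{-1}$ takes degree $d$ to $-d-2d_0$, and $m$ divides $d_0$. Together with Theorem 3.1 this proves existence.

For the converse, we first show that $\mathcal P=\ker{\rm Nm}$ is connected. Let $L\in{\rm Jac}(\Sigma)$ become trivial on $C$. By (F1), $H^1(\bar S,\pi^*L(-C))=0$. So the trivializing section extends to $\bar S$, and $L$ is trivial. Thus $\pi^*$ is injective, and its dual ${\rm Nm}$ has connected kernel. Also $\mathcal P\ne0$, since $\gamma>g$ by the Riemann-Hurwitz formula.

On the generic fiber, $f$ is an isomorphism of varieties whose linear part $\varphi$ is an automorphism of $J$. By Lemma 6.1, $q\varphi=a$ on $\mathcal P$ for some integers $q>0$ and $a$. So $\varphi$ preserves $\mathcal P$, and comparing degrees gives $\varphi|_{\mathcal P}=\pm1$. After composing with the inversion, we may assume that the sign is $+$.

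Then $M\mapsto f(M)\otimes M^{-1}$ is $\mathcal P$-invariant. It therefore factors through the norm map to ${\rm Pic}^{d+d_0}(\Sigma)_{\mathbb K}$. Its value at a constant point is an element of ${\rm MW}$ of degree $d'-d$. By Proposition 5.1, this degree is divisible by $m$. $\Box$

## 7 Equivalences of Hitchin systems of infinite rank

Let $g\ge1$ and $\gamma\geq2$. Then (A) holds by Lemma 4.2.

**Definition 7.1.** A *local equivalence* is a map $\hat f$ from a subset of $\hat{\mathcal H}^d$ to $\hat{\mathcal H}^{d'}$ with two properties.

- It preserves $\omega$ and the spectrum of the monodromy.
- It is defined on the $x$-independent fields from a dense Zariski open subset of $\mathcal H^d$, and is given there by a rational map $f:\mathcal H^d\dashrightarrow\mathcal H^{d'}$.

The second property is the only consequence of locality that we use. It is what one obtains from a substitution that is rational in the fields and finitely many $x$-derivatives, has no explicit dependence on $x$, and is regular at a generic constant field.

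**Theorem 7.1.** *A local equivalence between degrees $d$ and $d'$ exists if and only if $d\equiv d'\pmod m$. If $v$ is not exceptional, every local equivalence agrees with an element of $\Gamma$ on generic $x$-independent fields. In that case every equivalence of the finite-dimensional systems extends to a symplectic bijection $\hat{\mathcal H}^d\to\hat{\mathcal H}^{d'}$ preserving the Hamiltonians.*

*Proof.* Existence follows from Theorem 3.1. The statement about extension follows from Theorems 5.1 and 3.1.

Let $\hat f$ be a local equivalence. On $x$-independent fields, (2.4) is $2\pi$ times the finite-dimensional form. So $f$ is symplectic.

The monodromy of a constant field is $\exp(-2\pi\Phi/k)$. Thus, at each point of a small disk, a given eigenvalue $y'$ of the new Higgs field satisfies
$$
y'=y_j+\sqrt{-1}\,l\,k
$$
for some eigenvalue $y_j$ of $\Phi$ and some $l\in\mathbb Z$. There are countably many pairs $(j,l)$, so one of these identities holds on the whole disk. Both spectral curves are irreducible, so they differ by the translation $y\mapsto y+\sqrt{-1}\,lk$.

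For fixed $l$ this is a closed condition on the domain of $f$, which is irreducible. By countability again, one value of $l$ serves everywhere.

The map $\Phi\mapsto\Phi-\sqrt{-1}\,lk$ is symplectic. In the two-dimensional theory it is the periodic gauge transformation $e^{-\sqrt{-1}\,lx}$, so it acts trivially on $\hat{\mathcal H}^{d'}$. Its composition with $f$ is an equivalence, and Theorem 5.1 applies. $\Box$

## 8 Elliptic CM systems and elliptic rotators

Let $\Sigma=E_\tau$ be an elliptic curve with one marked point $w$ and a non-scalar semisimple orbit. Then $\gamma\ge2$, so (A) holds. We keep the center of mass as a dynamical variable and identify points related by residual gauge transformations. Then the spin CM system is an open part of $\mathcal H^0$, and the elliptic rotator is an open part of $\mathcal H^1$ [1].

**Corollary 8.1.** *The spin CM system is equivalent to the rotator on the same orbit if and only if the multiplicities of the eigenvalues have greatest common divisor one. The same condition is necessary and sufficient for local equivalence of their two-dimensional versions.*

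Now let the orbit have two eigenvalues, with multiplicities $r$ and $N-r$. They are automatically generic, and
$$
m=\gcd(r,N),\qquad\gamma=1+r(N-r).
$$
The only exceptional case is $(r,N)=(2,4)$. In every other case Theorem 6.1 gives the Bäcklund group $E_\tau\times\mathbb Z$. The second factor is generated by
$$
(\Xi^+_1)^{N/m}\otimes\mathcal O\big(-\tfrac rm\,w\big).\tag{8.1}
$$

- **The spinless system, $r=1$.** Here (8.1) is a chain of $N$ upper modifications, as proposed in [1]. It has infinite order. Up to shifts of the center of mass, its powers are the only rational Bäcklund transformations of the $N$-body elliptic CM system. By Theorem 6.2, its translation-invariant rational integrals are functions of the CM Hamiltonians.
- **The case $(r,N)=(2,5)$.** The residue has no simple eigenvalue. Still, $\Xi^+_2\Xi^-_1$ has degree one. It maps the spin CM system to the rotator, and the spin CM field theory to the corresponding LL model.
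- **The case $\gcd(r,N)>1$.** By Corollary 5.1, the CM fibration has a rational section and the rotator fibration has none. So no birational map takes one family of Liouville tori to the other, even if it is allowed to change the Hamiltonians and the symplectic form.

## 9 Conclusion

**(i)** For semisimple orbits we have determined which degrees give equivalent Hitchin systems. Outside the type $m=2$, $\gamma=5$, every equivalence is a composition of SHC. For that type we have bounded the index by two and shown that the bound is attained, but we have not computed the index in every example. Non-semisimple orbits, higher order poles and other structure groups are not treated here.

**(ii)** We have constructed SHC for two-dimensional theories of any rank over curves of positive genus, and found the exact condition for their local equivalence. Completeness is proved only on $x$-independent fields. It remains open to what extent a local equivalence is determined by its restriction to these fields.

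## Appendix. Results used in the proofs

**(F1)** If $L$ is a nef and big line bundle on a smooth complex projective surface, then $H^1(L^{-1})=0$ [23, Theorem 4.3.1].

**(F2)** The dualizing sheaf of an integral projective Gorenstein curve of positive arithmetic genus is generated by its global sections [22].

The next three facts can be found in [24].

**(F3)** For a smooth projective geometrically connected curve $X$ over a field $\mathbb K$ of characteristic zero, the sequence
$$
0\to{\rm Pic}\,X\to{\rm Pic}_{X/\mathbb K}(\mathbb K)\xrightarrow{\ \beta\ }{\rm Br}\,\mathbb K\to{\rm Br}\,\mathbb K(X)
$$
is exact. If $h^0(\sigma)=t>0$ over the algebraic closure, the effective divisors in the class $\sigma$ form a Severi-Brauer variety of dimension $t-1$ and class $\pm\beta(\sigma)$. In particular, $t\beta(\sigma)=0$.

**(F4)** Each prime divisor $\Delta$ of a smooth complex variety $Z$ defines a residue map
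$$
\partial_\Delta:{\rm Br}\,\mathbb C(Z)\to H^1(\mathbb C(\Delta),\mathbb Q/\mathbb Z).
$$
A class all of whose residues vanish lies in ${\rm Br}\,Z$. The Brauer group of a complex affine space is zero.

**(F5)** Let $Z'\to Z$ be a dominant morphism of smooth complex varieties. Let $Y\subset Z'$ be a prime divisor that dominates $\Delta$ and has multiplicity $e$ in its preimage. Then the residue along $Y$ of the pullback of a class $\beta$ is $e$ times the restriction of $\partial_\Delta\beta$ to $\mathbb C(Y)$.
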